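\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ellht}{\ell^{\mathsf{HT}}}

\title{Short proofs for prediction with finitely many errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wu and Santhanam characterized prediction with almost surely finitely many errors through nested, uniformly predictable subclasses, and used this to extend the testing criterion of Dembo and Peres. We give short, self-contained proofs of the characterization, of its exact forms, and of the testing criterion. The general theorem follows from one monotone limit. The supervised theorem follows by changing the predictor after each error. The necessity half of the testing criterion follows from one inequality, which replaces measurable tests by continuous ones. An example shows that the criterion fails for unrestricted densities, as Wu and Santhanam conjectured.
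\end{abstract}

\section{Introduction}

A learner watches a random sequence $X_1,X_2,\ldots$ whose law is an unknown member of a known class. Before each observation it makes a prediction, about the law or about the data, which is either right or wrong. For which classes can the learner ensure that, with probability one, it is wrong only finitely often?

Cover~\cite{cover} asked this for the rationality of a mean. Dembo and Peres~\cite{DP} gave a topological criterion for deciding between two families of i.i.d.\ laws. Wu and Santhanam~\cite{WS21,WS} treated arbitrary processes and arbitrary binary losses, and called the classes in question \emph{eventually almost surely (e.a.s.) predictable}. Their main theorem relates this property to writing the class as an increasing union of uniformly predictable subclasses. They made the relation an equivalence in three settings, and their principal application weakens the integrability assumption of Dembo and Peres. This paper reproves these results at full strength, without using any lemma from~\cite{WS}.

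\subsection{Summary of results}

Theorem~\ref{thm:main} is the general characterization. We derive both directions from the fact that the probability of an error after time $n$ decreases to the probability of infinitely many errors. The gain here is modest. The proof in~\cite{WS} is already short, and we keep its two constructions. We replace its separate Borel--Cantelli and continuity arguments by this one limit, and do not claim a new method for this statement.

The exact forms of the characterization become much simpler. For observable losses (Theorem~\ref{thm:sup}), the proof in~\cite{WS} relabels the subclasses, selects predictors by structural risk minimization, and applies the Borel--Cantelli lemma. None of these steps is needed: it is enough to move to the next predictor in a list after each error. For countable classes (Theorem~\ref{thm:unsup}), two sentences replace a second phased construction. For pure estimation we keep the voting argument of~\cite{WS}.

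The largest saving is in the testing criterion (Theorem~\ref{thm:test} and Corollary~\ref{cor:test}). Necessity is proved in~\cite{WS} by contradiction. That proof uses the general characterization, two separation lemmas, a decomposition into uniformly bounded subclasses, and the Prokhorov, Lusin and portmanteau theorems. We write down the separating sets directly, and the only estimate is~\eqref{eq:key}. Example~\ref{ex:cantor} then shows that the assumption on the densities cannot be removed, which proves the conjecture in~\cite[Section~7.1]{WS}.

\subsection{Related work}

For i.i.d.\ testing, nested decompositions appear earlier in Ermakov~\cite{ermakov}. Raising confidence by repeating a test on independent blocks is classical; see~\cite{HW,nobel}. Discarding a predictor when it errs is Gold's identification by enumeration~\cite{gold}, and letting every candidate recur infinitely often is a familiar variant. Our contribution to Theorem~\ref{thm:sup} is the observation that this device suffices.

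Dembo and Peres~\cite{DP} proved the testing criterion for densities in $L^r$ with $r>1$. Kleijn~\cite[Corollary~9.4.23]{kleijn} extended it to uniformly integrable densities; for these two results we rely on the accounts in~\cite{boeken,WS}. Ermakov~\cite{ermakov} gave a version for the topology of setwise convergence under $\sigma$-compactness assumptions. Boeken, Skapinakis, Genin and Mooij~\cite{boeken} showed that the criterion holds without density assumptions when the decision regions must be open.

Approximating a test by a continuous function is already a step in~\cite{WS}, at one sample size and on one uniformly bounded subclass. A related approximation for bounded densities appears in Sutherland~\cite{sutherland}. What shortens our proof is to approximate at every sample size, with an accuracy that serves the whole class at once. Baire category arguments were used for other testing problems in~\cite{boeken,sutherland}. We have not found Example~\ref{ex:cantor} in the literature.

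\section{Problem setup}

We use the framework of~\cite{WS}. Let $\cX$ be a Polish space, $\cP$ a class of probability measures on $\cX^\infty$, and $\cY$ a measurable space of predictions. Write $X_1^n=(X_1,\ldots,X_n)$, and let $\cX^*$ be the set of finite strings. A \emph{rule} is a measurable map $\Phi:\cX^*\to\cY$. A \emph{loss} is a map $\ell:\cP\times\cX^*\times\cY\to\{0,1\}$ that is measurable for each fixed $p\in\cP$. Under $p$, the rule $\Phi$ \emph{errs at time $n$} if $\ell(p,X_1^n,\Phi(X_1^{n-1}))=1$.

Put
\[
r_p(\Phi,n)=p(\Phi\text{ errs at some time }t\ge n).
\]
These events decrease with $n$, so
\begin{equation}\label{eq:limit}
r_p(\Phi,n)\ \downarrow\ p(\Phi\text{ errs infinitely often})\qquad\text{as }n\to\infty .
\end{equation}

\begin{definition}
The pair $(\cP,\ell)$ is \emph{e.a.s.-predictable} if some rule makes the limit in~\eqref{eq:limit} zero for every $p\in\cP$. A subclass $\cQ\subset\cP$ is \emph{$\eta$-predictable} if there are $\Phi$ and $n$ with $r_p(\Phi,n)\le\eta$ for every $p\in\cQ$.
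\end{definition}

\begin{definition}
A \emph{nesting} of $\cP$ is a sequence $\cP_1\subset\cP_2\subset\cdots$ with union $\cP$. It is an \emph{$\eta$-nesting} if each $\cP_i$ is $\eta$-predictable. It is \emph{universal} if it is an $\eta$-nesting for every $\eta>0$.
\end{definition}

\section{Characterization of e.a.s.-predictability}

The following is the main theorem of~\cite[Section~3]{WS}. It holds for every class and every loss.

\begin{theorem}\label{thm:main}
\textup{(i)} If $\cP$ has a universal nesting, then $(\cP,\ell)$ is e.a.s.-predictable.

\textup{(ii)} If $(\cP,\ell)$ is e.a.s.-predictable, then $\cP$ has an $\eta$-nesting for every $\eta>0$.
\end{theorem}

\begin{proof}
(i) Choose rules $\Phi_i$ and times $b_1<b_2<\cdots$ with $r_p(\Phi_i,b_i)\le2^{-i}$ on $\cP_i$. Let $\Phi$ follow $\Phi_i$ at the times in $[b_i,b_{i+1})$, and $\Phi_1$ before $b_1$. Each $p$ lies in $\cP_k$ for all large $k$, and then
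\begin{equation}\label{eq:splice}
r_p(\Phi,b_k)\le\sum_{i\ge k}r_p(\Phi_i,b_i)\le2^{1-k}.
\end{equation}
So the limit in~\eqref{eq:limit} is zero.

(ii) If $\Phi$ makes that limit zero for every $p$, then the $\eta$-predictable classes $\{p:r_p(\Phi,n)\le\eta\}$ increase to $\cP$.
\end{proof}

\begin{remark}
The proof also identifies what a universal nesting adds to predictability. By~\eqref{eq:splice}, it gives a rule $\Phi$ and one sequence $(b_k)$ such that each $p$ satisfies $r_p(\Phi,b_k)\le2^{1-k}$ for all large $k$. Conversely, given such $\Phi$ and $(b_k)$, the classes
\[
\{p: r_p(\Phi,b_k)\le2^{1-k}\text{ for all }k\ge i\},\qquad i\ge1,
\]
form a universal nesting. By~\eqref{eq:limit}, e.a.s.-predictability is the same condition with $(b_k)$ allowed to depend on $p$.
\end{remark}

\section{Specialized settings}

Examples in~\cite{WS} show that neither implication of Theorem~\ref{thm:main} can be reversed in general. We now prove the three converses of~\cite[Section~4]{WS}.

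\subsection{Supervised setting}

A loss is \emph{supervised} if it does not depend on $p$. The learner can then count its own errors.

\begin{theorem}\label{thm:sup}
For a supervised loss, $(\cP,\ell)$ is e.a.s.-predictable if and only if $\cP$ has an $\eta$-nesting for every $\eta>0$.
\end{theorem}

\begin{proof}
Necessity is Theorem~\ref{thm:main}(ii). For sufficiency, fix a $(1/j)$-nesting for each $j\ge1$, and for each class in it a rule witnessing $(1/j)$-predictability. List these countably many rules as $\Psi_1,\Psi_2,\ldots$, with each appearing infinitely often. Let $\Phi$ follow $\Psi_k$ whenever it has made exactly $k-1$ errors so far. Since the loss is supervised, this recursion defines a measurable function of the past observations.

The $k$th error of $\Phi$ is an error of $\Psi_k$. So if $\Phi$ errs infinitely often, then so does \emph{every} rule in the list. But for each $p$ and $j$, some rule in the list errs infinitely often with probability at most $1/j$. Hence $\Phi$ does so with probability zero.
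\end{proof}

\subsection{Unsupervised setting}

When errors cannot be observed, there are two cases in which we can produce a universal nesting.

\begin{theorem}\label{thm:unsup}
Suppose that either
\begin{enumerate}
\item[\textup{(a)}] $\cP$ is countable, or
\item[\textup{(b)}] every $p\in\cP$ is i.i.d., $\cY$ is finite, and the loss depends only on $p$ and the prediction.
\end{enumerate}
Then the following are equivalent: $\cP$ has a universal nesting; $(\cP,\ell)$ is e.a.s.-predictable; $\cP$ has an $\eta$-nesting for every $\eta>0$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to deduce the first condition from the third.

(a) A finite subclass lies in some member of each $\eta$-nesting, so it is $\eta$-predictable for every $\eta>0$. Any exhaustion of $\cP$ by finite subclasses is therefore a universal nesting.

(b) Let $s=|\cY|$. We show that every $\frac1{2s}$-nesting is universal. Suppose $r_p(\Phi,N+1)\le\frac1{2s}$ on $\cQ$. Apply $\Phi$ to $m$ disjoint blocks of $N$ observations, and from then on predict the most frequent answer, breaking ties in a fixed order. That answer occurs at least $m/s$ times. For $p\in\cQ$, the number of wrong answers is binomial, with mean at most $m/(2s)$ and variance at most $m/4$. By Chebyshev's inequality, the chosen answer is wrong with probability at most $s^2/m$. Since $m$ is arbitrary, $\cQ$ is $\eta$-predictable for every $\eta>0$.
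\end{proof}

\section{Application to hypothesis testing}

Let $\cM$ be the space of Borel probability measures on $\R^d$ with the weak topology, which is metrizable. Let $\cH_1,\cH_2\subset\cM$ be disjoint, and put $\cH=\cH_1\cup\cH_2$. The observations are i.i.d.\ from some $p\in\cH$, and $p^n$ denotes the law of $X_1^n$. Predictions lie in $\{1,2\}$, and the loss $\ellht$ of the prediction $y$ is $1$ exactly when $p\notin\cH_y$. The hypotheses are \emph{$F_\sigma$-separable} if they lie in disjoint subsets of $\cM$, each a countable union of closed sets. We write $\lambda$ for Lebesgue measure in any dimension.

We use three textbook facts.
\begin{enumerate}
\item[(F1)] For a Borel set $A\subset\R^m$ and $\delta>0$, there is a continuous $g:\R^m\to[0,1]$ with $\lambda(g\ne1_A)\le\delta$. Indeed, take a closed $F$ and an open $U$ with $F\subset A\subset U$ and $\lambda(U\setminus F)\le\delta$ \cite[Theorem~2.17]{rudin}, and let $g$ be $1$ on $F$ and $0$ off $U$.
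\item[(F2)] If $p_k\to p$ weakly, then $p_k^n\to p^n$ weakly for each $n$ \cite[Theorem~2.8]{billingsley}.
\item[(F3)] A sequence $p_k$ in $\cM$ converges to $p\in\cM$ if and only if $\int h\,dp_k\to\int h\,dp$ for every compactly supported continuous $h$.
\end{enumerate}

\begin{theorem}\label{thm:test}
\textup{(i)} If $\cH_1$ and $\cH_2$ are $F_\sigma$-separable, then $(\cH,\ellht)$ is e.a.s.-predictable.

\textup{(ii)} The converse holds if every $p\in\cH$ has a Lebesgue density $f_p$ and there are constants $c_n>0$, independent of $p$, such that
\begin{equation}\label{eq:tail}
n\,p(f_p>c_n)\to0\qquad\text{for every }p\in\cH .
\end{equation}
\end{theorem}

\begin{proof}
(i) We follow~\cite{WS} in building a universal nesting from positively separated subclasses. Let $h_1,h_2,\ldots$ be uniformly dense among the compactly supported continuous functions $\R^d\to[0,1]$. By (F3),
\[
\rho(p,q)=\sum_{j\ge1}2^{-j}\Bigl|\int h_j\,dp-\int h_j\,dq\Bigr|
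\]
metrizes $\cM$. Each $h_j(X_1)$ has variance at most $1/4$, so the empirical measure $\hat p_n$ satisfies $\E_p\,\rho(\hat p_n,p)\le1/(2\sqrt n)$.

By assumption $\cH=\bigcup_kC_k$, where each $C_k$ is closed in $\cH$ and lies within one hypothesis. Let $k(p)$ be the least $k$ with $p\in C_k$. With $\rho(p,\emptyset)=\infty$, the classes
\[
\cP_i=\{p\in\cH: k(p)\le i\text{ and }\rho(p,C_j)\ge1/i\text{ for all }j<k(p)\}
\]
form a nesting of $\cH$. If $p,q\in\cP_i$ belong to different hypotheses, then $k(p)\ne k(q)$, and so $\rho(p,q)\ge1/i$.

After $n$ observations, choose the $y$ that minimizes $\rho(\hat p_n,\cH_y\cap\cP_i)$, taking $y=1$ on ties, and keep it forever. For $p\in\cP_i$, this choice is wrong only if $\rho(\hat p_n,p)\ge1/(2i)$. By Markov's inequality this has probability at most $i/\sqrt n$. The nesting is thus universal, and Theorem~\ref{thm:main}(i) applies.

(ii) Let $\Phi$ witness e.a.s.-predictability, and put $A_n=\{x\in(\R^d)^n:\Phi(x)=1\}$. Then $p^n(A_n)$ tends to $1$ on $\cH_1$ and to $0$ on $\cH_2$. By (F1), choose a continuous $g_n:(\R^d)^n\to[0,1]$ with $\lambda(g_n\ne1_{A_n})\le c_n^{-n}/n$. By (F2), $v_n(p)=\int g_n\,dp^n$ is continuous on all of $\cM$.

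Fix $p\in\cH$. The density of $p^n$ at $x$ is at most $c_n^n$, unless $f_p(x_t)>c_n$ for some $t\le n$. Hence
\begin{equation}\label{eq:key}
|v_n(p)-p^n(A_n)|\le p^n(g_n\ne1_{A_n})\le n\,p(f_p>c_n)+\frac1n\ \longrightarrow\ 0 .
\end{equation}
Therefore $\cH_1$ and $\cH_2$ lie, respectively, in the disjoint $F_\sigma$ sets
\[
\bigcup_{N}\bigcap_{n\ge N}\{v_n\ge2/3\}
\qquad\text{and}\qquad
\bigcup_{N}\bigcap_{n\ge N}\{v_n\le1/3\}.\qedhere
\]
\end{proof}

Cases (a) and (b) below are the criteria of~\cite[Section~7.1]{WS}, and case (c) is that of~\cite{DP}.

\begin{corollary}\label{cor:test}
Suppose every $p\in\cH$ has a density $f_p$, and one of the following holds.
\begin{enumerate}
\item[\textup{(a)}] There is a nondecreasing $G:\R^+\to\R^+$, tending to infinity, with $\E_p\,G(f_p(X_1))<\infty$ for every $p\in\cH$.
\item[\textup{(b)}] $\sup_{p\in\cH}p(f_p\ge c)\to0$ as $c\to\infty$.
\item[\textup{(c)}] Each $f_p$ lies in $L^r$ for some $r>1$, which may depend on $p$.
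\end{enumerate}
Then $(\cH,\ellht)$ is e.a.s.-predictable if and only if $\cH_1$ and $\cH_2$ are $F_\sigma$-separable.
\end{corollary}

\begin{proof}
We check~\eqref{eq:tail}. In (a), take $c_n$ with $G(c_n)\ge n^2$. Markov's inequality gives $n\,p(f_p>c_n)\le\E_p\,G(f_p(X_1))/n$. In (b), take $c_n$ for which the supremum is at most $n^{-2}$. Case (c) is case (a) with $G(x)=\log(1+x)$.
\end{proof}

\begin{remark}
The criterion is also stated in~\cite{WS} for the Kolmogorov--Smirnov (KS) distance, the uniform distance between distribution functions. The same proof covers that version. For necessity, weakly closed sets are KS-closed. For sufficiency, we used only sets closed in $\cH$. When the laws have densities, the two topologies agree on $\cH$ by P\'olya's theorem: weak convergence to a continuous distribution function is uniform.
\end{remark}

Any single density satisfies~\eqref{eq:tail} for suitable $c_n$. The next example shows that the constants cannot be allowed to depend on $p$.

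\begin{example}\label{ex:cantor}
Let $K\subset[0,1]$ be compact and nowhere dense, with $\lambda(K)>0$. Among the laws on $\R$ that have densities, let
\[
\cH_1=\{p:p(K)=0\},\qquad \cH_2=\{p:p(K)>0\}.
\]
The rule that predicts $2$ exactly when some observation has fallen in $K$ errs only finitely often, almost surely. We show that the hypotheses are not $F_\sigma$-separable for the KS distance, and hence not for the weak topology.

Suppose $\cH_1\subset\bigcup_iC_i$, where each $C_i$ is KS-closed and disjoint from $\cH_2$. Identify laws with their densities. Then $\cH_1$ is a nonempty closed subset of $L^1(\R)$, and each $C_i\cap\cH_1$ is closed in $L^1(\R)$. By Baire's theorem, some $C_i$ contains a relative $L^1$-neighborhood in $\cH_1$ of some $p_0\in\cH_1$. Since $\cH_1$ is convex and has diameter at most $2$, there is an $\epsilon\in(0,1)$ such that
\[
(1-\epsilon)p_0+\epsilon q\in C_i\qquad\text{for all }q\in\cH_1 .
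\]

Let $u$ be the uniform law on $K$. Cut $[0,1]$ into $m$ equal intervals $I$. Each $I\setminus K$ has positive measure, because $K$ is closed and nowhere dense. Let $q_m\in\cH_1$ spread the mass $u(I)$ uniformly over $I\setminus K$, for every $I$. The distribution functions of $q_m$ and $u$ agree at the endpoints of the intervals, so they differ by at most $1/(m\lambda(K))$. Letting $m\to\infty$ gives $(1-\epsilon)p_0+\epsilon u\in C_i$. This law belongs to $\cH_2$, a contradiction.
\end{example}

The question of Dembo and Peres reported in~\cite{WS}, whether their criterion holds for arbitrary densities, therefore has a negative answer.

\section{Conclusion}

The general nesting theorem needs only the limit~\eqref{eq:limit} and a union bound. Its supervised converse needs no probability estimate beyond its hypothesis. Necessity in the testing criterion needs no nesting at all: under~\eqref{eq:tail} the tests can be made continuous, and their expectations then separate the hypotheses. We have not revisited the stopping-rule theory of~\cite{WS} or its other applications.

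\end{document}
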